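\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gv}{G^\vee}
\newcommand{\Bv}{B^\vee}
\newcommand{\Tv}{T^\vee}
\newcommand{\Uv}{U^\vee}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXp}{\mathbf{X}^+}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cIstd}{\mathcal{I}_!}
\newcommand{\cIcos}{\mathcal{I}_*}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\wey}{\mathrm{M}}
\newcommand{\cow}{\mathrm{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\simto}{\overset{\sim}{\to}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
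\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the Mirkovi\'c--Vilonen conjecture]{Costalks on the affine Grassmannian and\\ a short proof of the Mirkovi\'c--Vilonen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the stalks of the integral standard spherical perverse sheaves on the affine Grassmannian are free of $p$-torsion for every good prime $p$. The theorem is due to Achar--Rider, under a hypothesis on tilting modules that was established in general by Mautner--Riche. Our argument does not use that hypothesis, and recovers it as a corollary. We identify each costalk with an explicit subspace of the corresponding representation, first for the tensor powers of one faithful module, and then for all modules with a good filtration by induction on the cohomological degree.
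\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Overview}

Fix a connected reductive group $G$ over $\C$, with affine Grassmannian $\Gr = G((t))/G[[t]]$ and split Langlands dual group $\Gv$. For a noetherian commutative ring $\Lambda$ of finite global dimension, Mirkovi\'c and Vilonen~\cite{mv} constructed a tensor equivalence
\[
\Sat: \Rep(\Gv_\Lambda) \simto \Perv_{G[[t]]}(\Gr,\Lambda).
\]
It takes the Weyl module of highest weight $\lambda$ to the \emph{standard sheaf} $\cIstd(\lambda,\Lambda)$, the perverse $!$-extension of the shifted constant sheaf on the orbit $\Gr_\lambda$.

They also conjectured that $\cIstd(\lambda,\Z)$ has torsion-free stalks~\cite[Conjecture~13.3]{mv}. Juteau~\cite{juteau} found torsion at bad primes, and suggested that these are the only exceptions. Achar and Rider~\cite{ar} ruled out $p$-torsion when $p$ is a \emph{JMW prime}, that is, a good prime for which $\Sat$ takes all tilting modules to parity complexes. Juteau, Mautner, and Williamson~\cite{jmw2} verified this condition above explicit bounds. Mautner and Riche~\cite{mr} then proved it for all good primes, by relating parity sheaves to exotic coherent sheaves on the Springer resolution. Together, these papers give the following theorem, of which we present a direct proof.

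\begin{thm}\label{thm:mv}
Let $p$ be a good prime for $\Gv$ {\normalfont(see Table~\ref{tab:good})}, and let $\lambda$ be a dominant coweight of $G$. The cohomology groups of the stalks of $\cIstd(\lambda,\Z)$ are free of $p$-torsion. For any field $\bk$ of characteristic $p$, the stalks of $\cIstd(\lambda,\bk)$ are concentrated in degrees congruent to $\dim \Gr_\lambda$ modulo $2$.
\end{thm}

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c}
Simple factor & $A_n$ & $B_n, C_n, D_n$ & $G_2, F_4, E_6, E_7$ & $E_8$ \\
\hline
Condition & none & $p>2$ & $p>3$ & $p>5$
\end{tabular}
\medskip
\end{center}
\caption{Good primes}\label{tab:good}
\end{table}

JMW primes are good by definition, so this contains~\cite[Theorem~1.1]{ar}.

\subsection{The constructible side}
\label{subsect:notation}

Choose a maximal torus $T \subset G$ and a system of positive roots, with sum $2\rho$. The coweight lattice $\bX$ of $T$ is the weight lattice of the dual torus $\Tv \subset \Gv$. Each $\nu \in \bX$ gives a $T$-fixed point $t^\nu \in \Gr$, whose inclusion we denote by $i_\nu$. The $G[[t]]$-orbits are the $\Gr_\mu = G[[t]] \cdot t^\mu$, for $\mu$ in the set $\bXp$ of dominant coweights, and $\Gr_\mu$ has dimension $d_\mu = \la 2\rho,\mu\ra$. We write $\wey(\lambda)$ and $\cow(\lambda)$ for the Weyl and dual Weyl modules of highest weight $\lambda$. All $\Gv$-modules are finitely generated over the coefficient ring.

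We use the following features of $\Sat$ (see~\cite{mv,br}). There is a natural identification $H^\bullet(\Gr,\Sat(V)) = V$, under which the cohomology in degree $n$ is
\[
V^n := \bigoplus_{\la 2\rho,\nu\ra = n} V_\nu.
\]
The weight space $V_\nu$ is the compactly supported cohomology of $\Sat(V)$ along the semi-infinite orbit $S_\nu$ through $t^\nu$. For modules that are free over the coefficient ring, $\Sat$ and these identifications commute with derived extension of scalars.

In particular, the costalk at $t^\mu$ comes with a natural map
\begin{equation}\label{eqn:theta}
\theta_V^n: C^n(V) := H^n(i_\mu^!\Sat(V)) \to H^n(\Gr,\Sat(V)) = V^n.
\end{equation}
The graded space $\cow(\lambda)$ lives in degrees of a single parity. By Verdier duality, Theorem~\ref{thm:mv} will therefore follow once~\eqref{eqn:theta} is known to be injective for $V = \cow(\lambda)$.

\subsection{The algebraic side}
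\label{subsect:proof}

To prove injectivity, we determine the image at the same time. Let $\Bv = \Tv\Uv$ be the Borel subgroup of $\Gv$ whose roots are positive, and let $\fn = \Lie(\Uv)$. The Chern class of the determinant line bundle on $\Gr$ gives a regular nilpotent element $e \in \fn$ (see Theorem~\ref{thm:chern}). For $\mu \in \bXp$ and $d \ge 0$, set
\[
E_d(V) = V \otimes \Sym^d(\fn^*) \otimes \Lambda_{-\mu}
\qquad\text{and}\qquad
\Cov_d(V) = E_d(V)^{\Bv}.
\]
An element of $\Cov_d(V)$, called a \emph{covariant}, is a homogeneous polynomial map $f: \fn \to V$ of degree $d$ such that
\begin{equation}\label{eqn:cov}
b \cdot f(x) = \mu(b) f(\Ad(b)x) \qquad \text{for $b \in \Bv$.}
\end{equation}
Taking $b$ in the image of the cocharacter $2\rho$ of $\Tv$ shows that $f(e) \in V^{d_\mu + 2d}$. We define a graded submodule $\Phi(V) = \bigoplus_n \Phi^n(V)$ of $V$ by
\[
\Phi^{d_\mu+2d}(V) = \{ f(e) \mid f \in \Cov_d(V)\} \qquad (d \ge 0),
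\]
and $\Phi^n(V) = 0$ for all other $n$.

\begin{thm}\label{thm:costalk}
Suppose that $G$ is simple of adjoint type, that $p$ is good, and that $\bk = \overline{\F}_p$. If $V \in \Rep(\Gv_\bk)$ has a good filtration, then for all $\mu \in \bXp$ and $n \in \Z$, the map $\theta^n_V$ is injective with image $\Phi^n(V)$.
\end{thm}

The proof has three steps. First, suppose that $V$ lifts to characteristic $0$ and that $\Sat(V)$ is parity. Then the costalk and $\Phi(V)$ both lift to direct summands of a lattice, so it suffices to compare them in characteristic $0$, where this is an eigenvector computation. Second, every module embeds in one of this kind, namely in a sum of tensor powers of a suitable faithful module. Third, $\Phi$ is exact on modules with a good filtration, so the long exact sequence of costalks gives the theorem by induction on~$n$.

\subsection{Relation to earlier work}

Apart from the Satake equivalence and textbook material, we rely on three results: the theorem of Kumar--Lauritzen--Thomsen on the cotangent bundle of the flag variety (Theorem~\ref{thm:klt}), some basic facts about parity sheaves (Theorem~\ref{thm:jmw}), and the formula for $e$ (Theorem~\ref{thm:chern}). All three are already ingredients of the proof in~\cite{ar,jmw2}. We do not need perverse-coherent or exotic sheaves, properly stratified categories, the full faithfulness of cohomology on parity sheaves, or the structure of the ring $H^\bullet(\Gr;\bk)$. No result of~\cite{ar} or~\cite{mr} is used, nor is the main theorem of~\cite{jmw2}. One case-by-case input remains: Theorem~\ref{thm:jmw}\eqref{it:small} rests on Juteau's computation~\cite{juteau2} for the minimal nilpotent orbits in types $G_2$, $F_4$, and $E_8$. It can be avoided if $p$ is assumed to be a JMW prime (Remark~\ref{rmk:jmw}).

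Several of the ideas are borrowed. Resolving a module by parity objects, and importing exactness from the dual side, is the strategy of~\cite{ar}. In characteristic $0$, Theorem~\ref{thm:costalk} goes back to Brylinski~\cite{bry} and Ginzburg~\cite{gin} (see also~\cite{gr}), and the proof of Lemma~\ref{lem:char0} follows their ideas. For tilting modules in characteristic $p$, an isomorphism between costalks and covariants is deduced in~\cite[Proposition~1.9]{mr} from the main theorem of that paper; see also~\cite{liu}. The use of torsion-freeness to transfer information from characteristic $0$ is also central to~\cite{mr}. Lemma~\ref{lem:inject} is due to Fiebig--Williamson~\cite[Theorem~5.7]{fw}. Steinberg modules are used to split exact sequences in~\cite[\S3.3]{ceh}, and a version of Proposition~\ref{prop:embed} for the natural representation of $\mathrm{SL}_n$ appears in~\cite{gp}.

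Finally,~\cite{jmw2} also starts from tensor products of minuscule and quasi-minuscule modules. There, tilting modules must be found as \emph{direct summands} of such products, which leads to bounds on $p$. Our main observation is that, once the costalk is identified as a subspace of the representation, it is enough to find them as \emph{submodules}, and this is always possible.

\subsection{Outline of the paper}

The representation theory is collected in~\S\ref{sect:alg}, and the facts about parity sheaves in~\S\ref{sect:parity}. The parity case of Theorem~\ref{thm:costalk} is treated in~\S\ref{sect:costalk}. Both theorems are then proved in~\S\ref{sect:mv}.

\section{Covariants and tensor powers}
\label{sect:alg}

From now until the proof of Theorem~\ref{thm:mv}, the group $G$ is simple of adjoint type, so that $\Gv$ is simply connected. We fix a good prime $p$ and a coweight $\mu \in \bXp$. Let $\bk = \overline{\F}_p$, let $\bO$ be its ring of Witt vectors, and let $\K$ be the fraction field of $\bO$. A \emph{lattice} is a $\Gv_\bO$-module $P$ that is free over $\bO$. We write $P_\Lambda = P \otimes_\bO \Lambda$ for $\Lambda = \bk$ or $\K$.

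\subsection{Covariants}

In this section, we only need to know that $e = \sum a_\alpha e_\alpha$, where the $e_\alpha$ are Chevalley generators for the simple roots of $\Gv$ and the $a_\alpha$ are integers prime to $p$. Such an element is regular nilpotent over $\bk$, and its $\Bv_\bk$-orbit is dense in $\fn_\bk$~\cite[\S5]{springer}.

\begin{lem}\label{lem:dense}
For any $V \in \Rep(\Gv_\bk)$, evaluation at $e$ is injective on $\Cov_d(V)$. If $V' \subset V$ is a submodule, then $\Phi^n(V') = V' \cap \Phi^n(V)$.
\end{lem}
\begin{proof}
By~\eqref{eqn:cov}, a covariant that vanishes at $e$ vanishes on a dense orbit, and so is zero. Applying this to $V/V'$, we see that a covariant $f: \fn \to V$ with $f(e) \in V'$ takes all its values in $V'$.
\end{proof}

\begin{thm}[Kumar--Lauritzen--Thomsen {\cite[Theorems~2 and~7]{klt}}]\label{thm:klt}
For each $d \ge 0$, the $\Gv_\bk$-module $R^i\ind_{\Bv}^{\Gv}(\Sym^d(\fn^*) \otimes \bk_{-\mu})$ is zero if $i>0$, and has a good filtration if $i = 0$.
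\end{thm}

In~\cite{klt}, the roots of the Borel subgroup are taken to be negative, so our $-\mu$ is dominant in the sense of that paper.

\begin{cor}\label{cor:exact}
If $V \in \Rep(\Gv_\bk)$ has a good filtration, then $H^i(\Bv_\bk,E_d(V)) = 0$ for all $i>0$. Consequently, for any exact sequence $0 \to V \to V_1 \to V_2 \to 0$, the maps $\Phi^n(V_1) \to \Phi^n(V_2)$ are surjective.
\end{cor}
\begin{proof}
By Frobenius reciprocity and the vanishing in Theorem~\ref{thm:klt}, we have
\[
H^i(\Bv_\bk,E_d(V)) \cong \Ext^i_{\Gv}\bigl(V^*, \ind_{\Bv}^{\Gv}(\Sym^d(\fn^*) \otimes \bk_{-\mu})\bigr).
\]
The first argument has a Weyl filtration and the second has a good filtration, so this group is zero for $i>0$~\cite[II.4.13]{jantzen}. The case $i=1$ shows that $\Cov_d(V_1) \to \Cov_d(V_2)$ is surjective.
\end{proof}

\begin{lem}\label{lem:phi-lattice}
Let $P$ be a lattice such that $P_\bk$ has a good filtration.
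\begin{enumerate}
\item $\Phi(P)$ is a direct summand of the $\bO$-module $P$, and $\Phi(P) \otimes \Lambda = \Phi(P_\Lambda)$ for $\Lambda = \bk, \K$.\label{it:summand}
\item For all $d$, we have $H^1(\Bv_\K,E_d(P_\K)) = 0$, and evaluation at $e$ is injective on $\Cov_d(P_\K)$.\label{it:generic}
\end{enumerate}
\end{lem}
\begin{proof}
The groups $H^i(\Bv_\bO,E_d(P))$ are computed by the $\Tv$-invariants in the Hochschild complex of $\Uv$. The terms $(E_d(P) \otimes \bO[\Uv]^{\otimes i})^{\Tv}$ of this complex are free of finite rank, and its formation commutes with extension of scalars. By Corollary~\ref{cor:exact}, its reduction modulo $p$ is exact in positive degrees. By the universal coefficient theorem and Nakayama's lemma, the same holds over $\bO$ and over $\K$, and $\Cov_d(P) \otimes \Lambda = \Cov_d(P_\Lambda)$.

Evaluation $\Cov_d(P) \to P^{d_\mu+2d}$ is thus a map of free $\bO$-modules of finite rank whose reduction modulo $p$ is injective, by Lemma~\ref{lem:dense}. Such a map is split injective, and the remaining claims follow.
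\end{proof}

\subsection{Tensor powers of a faithful module}

We call $W \in \Rep(\Gv_\bk)$ \emph{faithful} if $\Gv_\bk \to \mathrm{GL}(W)$ has trivial scheme-theoretic kernel. In that case, every module is a subquotient of a direct sum of tensor powers of $W \oplus W^*$~\cite[Theorem~4.14]{milne}. We need to improve ``subquotient'' to ``submodule.''

\begin{prop}\label{prop:embed}
Let $W \in \Rep(\Gv_\bk)$ be faithful and self-dual. Every $V \in \Rep(\Gv_\bk)$ embeds in a finite direct sum of tensor powers of $W$.
\end{prop}
\begin{proof}
Let $\cP$ be the class of such direct sums. It is closed under tensor products and duals. Choose $P_1 \in \cP$ and an exact sequence $0 \to V_0 \to V_1 \to V \to 0$ with $V_1 \subset P_1$.

Let $\sigma$ be half the sum of the positive roots of $\Gv$, and let $\St = \cow((p^r-1)\sigma)$ be the $r$th Steinberg module. It is also a Weyl module~\cite[II.3.18]{jantzen}. Take $r \ge 1$ so large that $(p^r-1)\sigma + \nu$ is dominant for every weight $\nu$ of $V^* \otimes V_0$. By the tensor identity and Kempf's vanishing theorem, $\St \otimes V^* \otimes V_0$ then has a good filtration. Hence
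\[
\Ext^1(\St \otimes V, \St \otimes V_0) \cong \Ext^1(\St, \St \otimes V^* \otimes V_0) = 0.
\]
Our exact sequence therefore splits after tensoring with $\St$, and we get an embedding
\begin{equation}\label{eqn:st-embed}
\St \otimes V \hookrightarrow \St \otimes P_1.
\end{equation}

Next, choose $P_2 \in \cP$ having $\St$ as a subquotient. Over the Frobenius kernel $\Gv_r$, the module $\St$ is simple, projective, and injective~\cite[II.3.18 and~II.10.2]{jantzen}. So $P_2 = Q \oplus Q'$, where $Q \ne 0$ is the sum of the $\Gv_r$-submodules isomorphic to $\St$, and $Q'$ is the largest $\Gv_r$-submodule with no composition factor $\St$. Since $\Gv_r$ is normal and $\St$ is a $\Gv$-module, both summands are $\Gv$-stable, and $Q \cong \Hom_{\Gv_r}(\St,P_2) \otimes \St$ as a $\Gv$-module. Thus~\eqref{eqn:st-embed} gives an embedding $Q \otimes V \hookrightarrow Q \otimes P_1$. Combining it with the coevaluation map $\bk \hookrightarrow Q^* \otimes Q$, we obtain
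\[
V \hookrightarrow Q^* \otimes Q \otimes V \hookrightarrow Q^* \otimes Q \otimes P_1 \hookrightarrow P_2^* \otimes P_2 \otimes P_1.
\]
The last module belongs to $\cP$.
\end{proof}

\section{Background on parity sheaves}
\label{sect:parity}

In this section, complexes on $\Gr$ have coefficients in $\bk$ and finite-dimensional support. A complex that is constructible along the $G[[t]]$-orbits is \emph{even} if its stalks and costalks have no odd cohomology. It is \emph{parity} if it has the form $\cE \oplus \cE'[1]$ with $\cE$ and $\cE'$ even. Let $A = T \times \C^\times$ act on $\Gr$, the second factor by loop rotation. A fixed point of an $A$-variety is \emph{attractive} if some cocharacter of $A$ has only positive weights on its Zariski tangent space.

\begin{thm}[Juteau--Mautner--Williamson]\label{thm:jmw}
\leavevmode
\begin{enumerate}
\item Every parity complex is a direct sum of shifts of direct summands of complexes $\pi_*\ubk_Y$, where $\pi: Y \to \Gr$ is a Bott--Samelson resolution of a Schubert variety. Here $Y$ is a smooth projective $A$-variety with finitely many fixed points, $\pi$ is equivariant, and all fixed points of $\pi(Y)$ are attractive.\label{it:bs}
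\item Let $\omega$ be a minuscule dominant weight of $\Gv$ or, in types $G_2$, $F_4$, and $E_8$, the highest short root. Then the $\Gv_\bk$-module $\wey(\omega)$ is simple and tilting, and $\Sat(\wey(\omega))$ is parity.\label{it:small}
\item The class of tilting $\Gv_\bk$-modules $V$ for which $\Sat(V)$ is parity is closed under tensor products.\label{it:conv}
\end{enumerate}
\end{thm}

For part~\eqref{it:bs}, see~\cite[Theorem~4.6]{jmw} and~\cite[\S2.3]{jmw2}. Parts~\eqref{it:small} and~\eqref{it:conv} are~\cite[Lemmas~3.7 and~3.5]{jmw2}, respectively.

\begin{lem}[Fiebig--Williamson]\label{lem:inject}
If $\cE$ is parity, then $H^\bullet(i_\mu^!\cE) \to H^\bullet(\Gr,\cE)$ is injective.
\end{lem}
\begin{proof}
Verdier duality preserves parity complexes, so we may instead prove that $H^\bullet(\Gr,\cE) \to H^\bullet(i_\mu^*\cE)$ is surjective. It suffices to do so for $\pi_*\ubk_Y$ as in Theorem~\ref{thm:jmw}\eqref{it:bs}, with $t^\mu \in \pi(Y)$.

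The cocharacters of $A$ with positive weights at $t^\mu$ are the lattice points of a nonempty open cone. We can therefore choose one, say $\zeta$, that has finitely many fixed points on $Y$. The set $U$ of points $x \in \pi(Y)$ with $\lim_{s \to 0}\zeta(s)x = t^\mu$ is an open neighborhood of $t^\mu$. Since $\zeta$ contracts $U$ to $t^\mu$, the stalk of $\pi_*\ubk_Y$ at that point is $H^\bullet(\pi^{-1}U)$.

Now $\pi^{-1}U$ is the union of those Bia{\l}ynicki-Birula cells of $Y$ whose fixed point lies over $t^\mu$, and its complement $Z$ is the union of the other cells. This decomposition is filtrable~\cite{bb}, so neither $\pi^{-1}U$ nor $Z$ has odd Borel--Moore homology. Hence the first map in the exact sequence
\[
H^{\BM}_n(Y) \to H^{\BM}_n(\pi^{-1}U) \to H^{\BM}_{n-1}(Z)
\]
is surjective for every $n$. By Poincar\'e duality, so is $H^\bullet(Y) \to H^\bullet(\pi^{-1}U)$.
\end{proof}

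\begin{defn}
A lattice $P$ is \emph{admissible} if $P_\bk$ has a good filtration and $\Sat(P_\bk)$ is parity.
\end{defn}

\begin{prop}\label{prop:enough}
Every $V \in \Rep(\Gv_\bk)$ embeds in $P_\bk$ for some admissible lattice~$P$.
\end{prop}
\begin{proof}
Let $W$ be the direct sum of the Weyl modules over $\bO$ for the weights $\omega$ in Theorem~\ref{thm:jmw}\eqref{it:small}. By parts~\eqref{it:small} and~\eqref{it:conv} of that theorem, any finite direct sum of tensor powers of $W$ is admissible. The summands $\wey(\omega)$ of $W_\bk$ are simple and are permuted by duality, so $W_\bk$ is self-dual. In view of Proposition~\ref{prop:embed}, it remains to check that the kernel $H$ of $\Gv_\bk \to \mathrm{GL}(W_\bk)$ is trivial.

The subgroup of $\bX$ generated by the weights of $W$ contains the highest short root $\alpha_0$, because $\alpha_0 = \omega - s_{\alpha_0}\omega$ for any nonzero minuscule $\omega$. It is stable under the Weyl group, so it contains the root lattice. The minuscule weights represent all nonzero classes modulo the root lattice, so this subgroup is $\bX$. Therefore the group scheme $H \cap \Tv$ is trivial.

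It follows that $\Lie(H)$ is a $\Tv$-stable ideal that meets $\Lie(\Tv)$ trivially. It contains no root vector $e_\alpha$, since $[e_\alpha,e_{-\alpha}]$ is a nonzero element of $\Lie(\Tv)$ when $\Gv$ is simply connected. So $\Lie(H) = 0$, and $H$ is a finite reduced normal subgroup. It is then central, hence contained in $\Tv$, hence trivial.
\end{proof}

\begin{rmk}\label{rmk:jmw}
If $p$ is assumed to be a JMW prime, Proposition~\ref{prop:enough} is immediate, because every module embeds in a tilting module~\cite[Remark~3.3.2]{ceh}, and tilting modules lift to $\bO$~\cite[II.E.20]{jantzen}. Proposition~\ref{prop:embed} and parts~\eqref{it:small} and~\eqref{it:conv} of Theorem~\ref{thm:jmw} serve only to remove that assumption.
\end{rmk}

\section{Costalks of parity sheaves on the affine Grassmannian}
\label{sect:costalk}

This section proves Theorem~\ref{thm:costalk} for $V = P_\bk$, where $P$ is an admissible lattice. We start with the topological counterpart of Lemma~\ref{lem:phi-lattice}.

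\begin{lem}\label{lem:c-lattice}
Let $P$ be an admissible lattice. Then $C^\bullet(P)$ is a free $\bO$-module concentrated in degrees congruent to $d_\mu$ modulo $2$, and $\theta_P: C^\bullet(P) \to P$ is split injective. For $\Lambda = \bk, \K$, we have $C^\bullet(P) \otimes \Lambda = C^\bullet(P_\Lambda)$ and $\theta_P \otimes \Lambda = \theta_{P_\Lambda}$.
\end{lem}
\begin{proof}
The map $\theta_P$ comes from a morphism $i_\mu^!\Sat(P) \to R\Gamma(\Gr,\Sat(P))$ of perfect complexes, whose formation commutes with derived extension of scalars. By Lemma~\ref{lem:inject}, $C^\bullet(P_\bk)$ embeds in the cohomology of $\Sat(P_\bk)$ on the connected component of $t^\mu$. That cohomology is a sum of weight spaces for weights congruent to $\mu$ modulo the root lattice, so it lives in degrees congruent to $d_\mu$ modulo $2$. By the universal coefficient theorem, $C^\bullet(P)$ is free, lives in the same degrees, and commutes with extension of scalars. Finally, $\theta_P$ is split injective because its reduction $\theta_{P_\bk}$ is injective.
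\end{proof}

The link between costalks and covariants is provided by the determinant line bundle. Let $c \in H^2(\Gr;\Z)$ be its first Chern class, normalized as in~\cite[\S4]{yz}. Let $\ell \in \{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Since $p$ is good, it does not divide $\ell$.

\begin{thm}[Ginzburg~\cite{gin}; Yun--Zhu {\cite[Proposition~5.6]{yz}}]\label{thm:chern}
Cup product with $c$ acts on $H^\bullet(\Gr,\Sat(V)) = V$ as an element $e = \sum a_\alpha e_\alpha \in \fn$ that is independent of $V$. The sum runs over the simple roots of $\Gv$, and each $a_\alpha$ is $\pm1$ or $\pm\ell$.
\end{thm}

A nonzero multiple of $c$ is the Chern class of the determinant bundle attached to the adjoint representation of $G$. That bundle is $T$-equivariant, and its fiber at $t^\nu$ has weight $\pm\sum_\beta \la\beta,\nu\ra\beta$, summed over the roots of $G$. So $c$ lifts to a class $c^T \in H^2_T(\Gr;\Q)$ whose restriction to $t^\nu$ is $\kappa(\nu,{-})$, where $\kappa$ is a nonzero rational multiple of the Killing form on $\bX$.

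\begin{lem}\label{lem:char0}
Let $P$ be an admissible lattice, and let $V = P_\K$. The image of $\theta_V$ is~$\Phi(V)$.
\end{lem}
\begin{proof}
Let $\cF = \Sat(V)$, and let $X \subset \Gr$ be a closed finite union of orbits containing $t^\mu$ and the support of $\cF$. Note that $t^\nu \in X$ for every weight $\nu$ of $V$. A cocharacter $\chi \in \bX$ determines an element $h \in \Lie(\Tv_\K)$ by the rule $\nu(h) = \kappa(\nu,\chi)$. Choosing $\chi$ outside finitely many hyperplanes, we arrange that $\chi$ and $h$ are regular, and that the numbers $\nu(h)$ for $t^\nu \in X$ are pairwise distinct.

Let $\C^\times$ act on $X$ through $\chi$, so that its fixed points are the $t^\nu \in X$. Write $H^\bullet_{\C^\times}(\mathrm{pt};\K) = \K[\hbar]$. The class $c^T$ gives a $\C^\times$-equivariant class $\tilde c$, whose restriction to $t^\nu$ is $\nu(h)\hbar$.

\medskip
\emph{Step 1. The module $M = H^\bullet_{\C^\times}(X,\cF)$ is isomorphic to $V[\hbar]$, with $\tilde c$ acting as $e + \hbar h$.} We recall the argument from~\cite[Lemma~2.2 and~\S5]{yz}. On each connected component of $\Gr$, the groups $H^\bullet_c(S_\nu,\cF) = V_\nu$ lie in degrees of one parity. The decomposition into semi-infinite orbits therefore gives a decreasing filtration of $M$ by $\tilde c$-stable graded submodules $M_{\ge n}$, with
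\[
M_{\ge n}/M_{\ge n+1} = \bigoplus_{\la2\rho,\nu\ra = n} H^\bullet_{\C^\times,c}(S_\nu,\cF) = V^n[\hbar].
\]
Since $M_{\ge n+1}$ lives in degrees greater than $n$, the degree-$n$ part of $M_{\ge n}$ maps isomorphically to $V^n$. This gives an isomorphism $M \cong V[\hbar]$ that reduces modulo $\hbar$ to the identification $H^\bullet(X,\cF) = V$.

The operator $\tilde c$ sends $V^n$ to the degree-$(n+2)$ part of $M_{\ge n}$, which is $V^{n+2} \oplus \hbar V^n$. Its first component is $e$, by Theorem~\ref{thm:chern}. Its second component is the action on $M_{\ge n}/M_{\ge n+1}$. This is $\nu(h)\hbar$ on $V_\nu$, because $S_\nu$ contracts equivariantly to $t^\nu$.

\medskip
\emph{Step 2. The image of $\theta_V$ has dimension $\dim V_\mu$, and it equals}
\begin{equation}\label{eqn:eigen}
\{\, m(0) \mid m \in V[\hbar],\ (e + \hbar h)m = \mu(h)\hbar\, m \,\}.
\end{equation}
Let $N = H^\bullet_{\C^\times}(i_\mu^!\cF)$. By Lemma~\ref{lem:c-lattice}, $C^\bullet(V)$ lives in degrees of one parity, so $N$ is free over $\K[\hbar]$ and $N/\hbar N = C^\bullet(V)$. The natural map $N \to M$ of graded free modules reduces modulo $\hbar$ to the injective map $\theta_V$. It therefore identifies $N$ with a direct summand of $M$. The localization theorem~\cite[\S6.2]{gkm} gives
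\[
M[\hbar^{-1}] = \bigoplus_{t^\nu \in X} H^\bullet_{\C^\times}(i_\nu^!\cF)[\hbar^{-1}],
\]
and $\tilde c$ acts on the summands by the distinct scalars $\nu(h)\hbar$. Since $M/N$ is torsion-free, we conclude that $N$ is the kernel of $\tilde c - \mu(h)\hbar$ on $M$. With Step~1, this proves~\eqref{eqn:eigen}. It also shows that the rank of $N$ is the multiplicity of $\mu(h)\hbar$ as an eigenvalue of $e + \hbar h$. That operator is triangular, with diagonal entry $\nu(h)\hbar$ on $V_\nu$, so the multiplicity is $\dim V_\mu$.

\medskip
\emph{Step 3. The space $\Phi(V)$ has dimension $\dim V_\mu$, and it is contained in~\eqref{eqn:eigen}.} Let $\Psi$ be the space of polynomial maps $F: h + \fn \to V$ that satisfy~\eqref{eqn:cov}. Since $h$ is regular, $u \mapsto \Ad(u)h$ is an isomorphism $\Uv_\K \simto h + \fn_\K$. So the elements of $\Psi$ are exactly the maps $\Ad(u)h \mapsto u \cdot v$ with $v \in V_\mu$. In particular, $\dim \Psi = \dim V_\mu$, and every $F \in \Psi$ satisfies
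\begin{equation}\label{eqn:F-eigen}
x \cdot F(x) = \mu(h)F(x) \qquad \text{for $x \in h + \fn$.}
\end{equation}

Filter the $\Bv$-module $V \otimes \K[h+\fn] \otimes \K_{-\mu}$ by polynomial degree. The graded pieces are the $E_d(V)$, and these have no first cohomology by Lemma~\ref{lem:phi-lattice}\eqref{it:generic}. Passing to invariants, we find that taking the leading term gives isomorphisms
\[
\Psi_{\le d}/\Psi_{\le d-1} \simto \Cov_d(V).
\]
Evaluation at $e$ is injective on $\Cov_d(V)$ by the same lemma, so $\dim \Phi(V) = \dim\Psi = \dim V_\mu$.

Now let $f \in \Cov_d(V)$, lift it to $F \in \Psi_{\le d}$, and set
\[
m = \hbar^d F(h + \hbar^{-1}e) \in V[\hbar].
\]
Then $m(0) = f(e)$, and~\eqref{eqn:F-eigen} gives $(e + \hbar h)m = \mu(h)\hbar\, m$. Thus $f(e)$ lies in~\eqref{eqn:eigen}. Steps~2 and~3 together prove the lemma.
\end{proof}

\begin{prop}\label{prop:parity-case}
If $P$ is an admissible lattice, then for all $n$, the map $\theta^n_{P_\bk}$ is injective with image $\Phi^n(P_\bk)$.
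\end{prop}
\begin{proof}
By Lemmas~\ref{lem:phi-lattice} and~\ref{lem:c-lattice}, both $\Phi(P)$ and the image of $\theta_P$ are graded direct summands of the $\bO$-module $P$. They span the same subspace of $P_\K$ by Lemma~\ref{lem:char0}, so they are equal. The claim follows on reducing modulo $p$, by Lemmas~\ref{lem:phi-lattice} and~\ref{lem:c-lattice} again.
\end{proof}

\section{Proof of the Mirkovi\'c--Vilonen conjecture}
\label{sect:mv}

\begin{proof}[Proof of Theorem~\ref{thm:costalk}]
We use induction on $n$, treating all modules with a good filtration at once. If $n < d_\mu$, then $\Phi^n(V) = 0$ by definition, and $C^n(V) = 0$ because $\Sat(V)$ is perverse and $t^\mu$ lies in a stratum of dimension $d_\mu$.

Assume the claim in degree $n-1$, and let $V$ have a good filtration. By Proposition~\ref{prop:enough}, there is an exact sequence
\[
0 \to V \to P_\bk \to V' \to 0
\]
with $P$ admissible. The quotient $V'$ also has a good filtration~\cite[II.4.17]{jantzen}. By the inductive hypothesis, $\theta$ identifies $C^{n-1}(P_\bk) \to C^{n-1}(V')$ with $\Phi^{n-1}(P_\bk) \to \Phi^{n-1}(V')$, which is surjective by Corollary~\ref{cor:exact}. The long exact sequence of costalks therefore yields an exact sequence
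\begin{equation}\label{eqn:les}
0 \to C^n(V) \to C^n(P_\bk) \to C^n(V').
\end{equation}

By Proposition~\ref{prop:parity-case}, $\theta^n_{P_\bk}$ is injective, and hence so is $\theta^n_V$. This conclusion holds for every module with a good filtration, so $\theta^n_{V'}$ is injective as well. We may now regard the three terms of~\eqref{eqn:les} as subspaces of $V$, $P_\bk$, and $V'$. Proposition~\ref{prop:parity-case} and Lemma~\ref{lem:dense} then give
\[
C^n(V) = V \cap C^n(P_\bk) = V \cap \Phi^n(P_\bk) = \Phi^n(V). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
We first prove the parity statement over $\overline{\F}_p$. Suppose that $G$ is simple of adjoint type. The Verdier dual of $\cIstd(\lambda,\overline{\F}_p)$ is the costandard sheaf $\cIcos(\lambda,\overline{\F}_p) \cong \Sat(\cow(\lambda))$~\cite[Proposition~13.1]{mv}. So for $\mu \in \bXp$, the space $H^{-n}(i_\mu^*\cIstd(\lambda,\overline{\F}_p))$ is dual to $C^n(\cow(\lambda))$. By Theorem~\ref{thm:costalk}, the latter embeds in $\cow(\lambda)^n$, which is zero unless $n \equiv d_\lambda \pmod 2$. Every orbit contains some $t^\mu$ with $\mu \in \bXp$, so this accounts for all stalks.

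Now let $G$ be arbitrary. Each component of $\Gr$ maps homeomorphically, preserving orbits, onto a component of the affine Grassmannian of the adjoint group of $G$. That Grassmannian is the product of those of the simple factors. Over a field, the external tensor product is exact for the perverse $t$-structure, so $\cIstd(\lambda,\overline{\F}_p)$ is an external product of standard sheaves for the factors. The parity statement for $G$ follows from the K\"unneth formula.

Finally, let $D$ be a stalk of $\cIstd(\lambda,\Z)$. It is a bounded complex with finitely generated cohomology. For any field $\bk$, the corresponding stalk of $\cIstd(\lambda,\bk)$ is $D \otimes^L_\Z \bk$~\cite[Proposition~8.1]{mv}. The dimensions of its cohomology groups depend only on the characteristic of $\bk$, so the parity statement holds for all fields of characteristic $p$. If $H^n(D)$ had $p$-torsion, then $D \otimes^L_\Z \F_p$ would have nonzero cohomology in the adjacent degrees $n-1$ and $n$, which we have just excluded.
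\end{proof}

\begin{cor}[Mautner--Riche~\cite{mr}]
Every good prime is a JMW prime.
\end{cor}
\begin{proof}
Over a field of good characteristic, let $V$ be the indecomposable tilting module of highest weight $\lambda$. Then $\Sat(V)$ has a filtration by standard sheaves and a filtration by costandard sheaves, all attached to orbits of dimension congruent to $d_\lambda$ modulo $2$. By Theorem~\ref{thm:mv} and its Verdier dual, the stalks and costalks of $\Sat(V)$ lie in degrees congruent to $d_\lambda$ modulo $2$.
\end{proof}

\end{document}
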